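# A Placement Approach to Diversity Based Defenses in Arbitrary Networks

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A single exploit can disable every device of one type, or species. Gorman et al (2004) asked how much diversity keeps such an attack from breaking a network apart, and estimated failure thresholds on one simulated scale free graph. This paper gives a proved answer for every connected network. On *n* vertices, at most *k* species can be placed so that losing any *r* entire species is no worse than losing *r* single vertices, apart from $C_r n/k$ vertices. The constant depends on neither the size nor the topology of the network. No placement can beat the single vertex benchmark, and the rate $1/k$ is best possible. A second theorem treats market shares that are fixed in advance. A third shows that a network grown with *m* links per vertex can, for any market shares, be arranged so that all survivors stay connected after the loss of any $m-1$ species.

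## INTRODUCTION

Communication networks are built to survive the failure of a few machines. Worms pose a different threat, since all the machines that share a flaw fail together. Gorman et al (2004) described the worm as a predator and each device type as a species of prey. In a simulated network of 12,000 vertices they reported catastrophic failure when a randomly seeded species reached a 43% share. When the species was seeded on the best connected vertices, failure came at about 17%.

Random and hub based removal from random graphs has been studied extensively (Albert et al 2000, Bollobás and Riordan 2004), and Krause et al (2016) extended percolation theory to several vulnerable classes. Other research lets the defender decide where each species goes. O'Donnell and Sethu (2004) and Caballero et al (2008) evaluated coloring algorithms experimentally. Newell et al (2013) computed optimal assignments on medium sized networks and used a greedy method on large ones. Pintér and Varga (2025) studied colorings under which the survivors remain fully connected.

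These studies leave a basic question. Can a fixed number of species make a network of any size and shape almost as resilient to exploits as it is to the failure of individual machines? This paper shows that it can, and finds the order of the number required. A typology of placements comes first, with the relevant graph theory and the results. The methodology and proofs follow, and then the conclusions.

## A PLACEMENT TYPOLOGY

The terms used in this paper are set out in figure 1.

Figure 1. Typology of the Placement Problem

- *Ecosystem*: a finite connected graph $G$ with $n$ vertices
    - *Placement*: a partition of the vertices into species
        - Free shares: only the number of species is limited
        - Prescribed shares: the size of each species is given
    - *r-attack*: the removal of all vertices of at most $r\ge 1$ species, chosen with knowledge of the placement
    - *Benchmark* $L_r(G)$: the size of the largest component after the worst removal of at most $r$ vertices

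No placement can guarantee a surviving component larger than $L_r(G)$, because the predator may attack the species of the worst $r$ vertices.

Random placement can fall far below this benchmark. Join each vertex of a ring to its $d$ nearest vertices on either side, which gives a $2d$-connected graph, and assign $k$ species independently and uniformly. The chance that none of $\ell$ disjoint blocks of $d$ consecutive vertices lies wholly in the first species is $(1-k^{-d})^\ell$. For fixed $d$ and $k$, a union bound shows that with high probability the loss of that species leaves only components of size $O(\log n)$.

*Connectivity Approaches*

The closest earlier guarantees come from graph theory.

- A $\kappa$-connected graph divides into $\kappa$ connected parts of any prescribed sizes (Lovász 1977, Győri 1978). This limits the number of species to the connectivity, and the surviving parts need not be joined to each other.
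- In a 2-connected graph, deleting an interval of an *st*-numbering (Lempel et al 1967) leaves a connected graph. This covers only $r=1$.
- A $\kappa$-connected graph has $\Omega(\kappa/\log^2 n)$ disjoint connected dominating sets (Censor-Hillel et al 2017). Giving separate species to $r+1$ such sets defeats every $r$-attack. That method needs connectivity that grows with $n$, since a logarithmic loss is unavoidable (Censor-Hillel et al 2014).

*Placement for Any Network*

The main result requires only that the network be connected.

**Theorem 1.** For each $r$ there is a constant $C_r=2^{O(r^5)}$ such that, for every connected $G$ and $1\le k\le n$, some placement of at most $k$ species has the following property. For every $r$-attack there are vertex sets $S\subseteq E$ such that

1. $|S|\le r$, $|E|\le C_r n/k$, and $E$ contains all the attacked vertices;
2. any two vertices outside $E$ that are connected in $G-S$ are still connected after the attack.

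For fixed $r$ the placement can be found in polynomial time.

It follows that

$$L_r(G)-\frac{C_r n}{k}\;\le\;\max_{\text{placements}}\ \min_{r\text{-attacks}}\ (\text{largest surviving component})\;\le\;\min\Big\{L_r(G),\ n-\frac nk\Big\}.$$

In an $(r+1)$-connected network, the best worst case loss therefore lies between $n/k$ and $C_r n/k$ vertices. The number of species needed to hold the loss to a fraction $\varepsilon$ is of order $1/\varepsilon$, however large the network becomes.

The theorem also controls the count of disconnected vertices. An isolated survivor outside $E$ lies in a component of $G-S$ that is either a single vertex or otherwise contained in $E$. The attack thus leaves at most $2|E|$ more isolated vertices than $G-S$ has.

**Theorem 2.** Let any positive species sizes summing to $n$ be prescribed, the largest being $pn$. Some placement with exactly these sizes has the property in Theorem 1, with $|S|\le 2r$ and $|E|\le 2C_{2r}\,pn$.

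Here $2r$ cannot in general be replaced by $r$. A wheel, which is a ring together with a hub joined to all of it, has $L_2=n-2$. If every species has at least two vertices, the species of the hub includes a ring vertex. Attacking that species and the species of an opposite ring vertex leaves no component larger than $n/2$, however small $p$ is.

For growing networks the collateral damage can be removed entirely. Call $G$ *m-grown* if its vertices can be ordered so that the first $m$ are mutually adjacent and each later vertex has at least $m$ earlier neighbors. This includes every scale free network of Barabási and Albert (1999) grown from a complete seed with $m$ distinct targets per vertex.

**Theorem 3.** For every $m$-grown network and any positive species sizes summing to $n$, some placement with these sizes leaves all survivors mutually connected after the loss of any $m-1$ or fewer species.

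## PLACEMENT METHODOLOGY

The method is to coarsen the network in rounds by merging adjacent vertices. Each round halves a bound on the size of a vertex cover, a set that meets every edge, while nearly preserving all the ways in which $r$ failures can divide the network. The errors double from round to round, so their sum is comparable to the last one. The species are then read off the final coarse network.

*Splits and Profiles*

Fix $r$ and put $c=r+1$. A *split* of a graph labels its vertices with non-negative integers so that no edge joins two different positive labels. Zeros represent failed vertices, and their number is the *order* of the split. A *separation* $(A,S,B)$ is a split with label 1 on $A$, 0 on $S$ and 2 on $B$. The set $S$ is its *separator*.

Let $Z$ be a set of vertices, called *terminals*. A *demand* $\varphi$ assigns a non-negative integer to each terminal. A split $x$ *meets* $\varphi$ if $x(z)\in\{\varphi(z),0\}$ for all $z\in Z$. The *profile* of the graph records, for each demand, the least order of a split meeting it, capped at $c$.

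A *part* is an induced subgraph on a set $W$, with terminals $Z_W\subseteq W$ that include $Z\cap W$ and every vertex of $W$ having a neighbor outside $W$.

**Lemma 1.** (a) No profile value increases when an edge or a non-terminal is deleted, or when an edge with at most one terminal end is contracted. The merged vertex inherits any terminal role.

(b) Replacing a part by a graph with the same terminals and the same profile leaves the profile of the whole graph unchanged.

*Proof.* (a) For a deletion, restrict the split. For a contraction, give the merged vertex 0 if either end has 0, and the common label otherwise.

(b) Take a split of order at most $r$ and regard its values on $Z_W$ as a demand. The replacement has a split meeting this demand with no more zeros than the original has on $W$. Substitute it. The labels on $Z_W$ change only by becoming zero, so the result is a split of no greater order that meets every demand met before. The argument is symmetric in the two graphs. ∎

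Taking the whole graph as the part shows that equal profiles on a terminal set imply equal profiles on each of its subsets.

*The Size of Reduced Graphs*

Call an edge *harmless* if it joins two non-terminals and its contraction preserves the profile. A graph is *reduced* if it has no harmless edge and the deletion of any non-terminal changes the profile. By Lemma 1(b), every part of a reduced graph is reduced.

The next two lemmas show that reduced graphs have size linear in the number of terminals. Linear size graphs preserving small two-sided cuts are known (Chalermsook et al 2021, Saranurak and Yingchareonthawornchai 2022). The vertex version in the latter paper adds artificial edges, whereas the present argument needs contractions and cuts with any number of sides. The proofs adapt the recursive splitting used in that literature, the chains of separations of Lagergren (1998), the induction on excess of Marx et al (2013), and a counting argument of Fomin and Villanger (2012).

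**Lemma 2.** A reduced graph with at most $4c$ terminals has at most $g=2^{O(c^3\log c)}$ vertices.

*Proof.* Let $J$ be reduced with at most $b$ terminals, where $b\ge c$. A non-terminal $v\in S$ is *essential* in a separation $(A,S,B)$ if some path from $Z\cap A$ to $Z\cap B$ meets $S$ only in $v$.

*Step 1. Every non-terminal $v$ is essential in a separation of order at most $c$.* Since $J$ is reduced, some demand is met in $J-v$ by a split $x$ of order at most $r$, and is met by no split of that order in $J$. Let $D$ be the zero set of $x$. Some path in $J-D$ joins terminals with different labels, for otherwise the components of $J-D$ could be labelled to meet the demand. This path passes through $v$. Take $S=D\cup\{v\}$, let $A$ consist of the vertices having the label of one end of the path, and let $B$ be the rest.

*Step 2. One chain covers all minimum separators.* The *trace* of a separation is $(Z\cap A,Z\cap S,Z\cap B)$. Its *excess* is its order minus the least order of a separation with the same trace. Fix the trace $(A_0,S_0,B_0)$ of some separation of order at most $c$, and call the separations of least order with this trace *minimum*.

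Write $(A,S,B)\le(A',S',B')$ if $A\subseteq A'$ and $B\supseteq B'$. The join of two separations has sides $A\cup A'$ and $B\cap B'$. Their meet has sides $A\cap A'$ and $B\cup B'$. The orders of the join and meet sum to $|S|+|S'|$, so the minimum separations form a lattice.

Take a maximal chain in this lattice. Suppose $v$ lies in the separator of a minimum separation $\sigma$ but in no separator of the chain. Then $v$ is on the $B$ side of the least element and on the $A$ side of the greatest, so it changes sides between two consecutive members $\alpha<\beta$. The separation $(\sigma\vee\alpha)\wedge\beta$ lies between them and has $v$ in its separator, contradicting maximality.

Keep one member of the chain for each separator that occurs. This gives a chain $(A_i,S_i,B_i)$, $1\le i\le t$, with distinct separators that together contain every vertex of every minimum separator.

*Step 3. The chain is short.* By Menger's theorem there are $|S_1\setminus S_0|$ paths from $A_0$ to $B_0$ whose interiors are disjoint and consist of non-terminals. Each $S_i\setminus S_0$ consists of exactly one vertex from each path. A path lies in $A_i$ before that vertex and in $B_i$ after it.

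Let $J_i$ be the part on $A_i\cup S_i$ with terminals $A_0\cup S_i$. Identify the terminals of different $J_i$ along the paths. Then $J_i$ arises from $J_{i+1}$ by deletions and by contracting the path segments from $S_i$ to $S_{i+1}$. By Lemma 1(a), no profile value of $J_i$ exceeds the corresponding value of $J_{i+1}$.

Suppose these two profiles were equal. Replacing $J_{i+1}$ by $J_i$ would give a graph $J^*$ with the same profile as $J$. Since $S_i\ne S_{i+1}$, some segment contains an edge $e$, and both its ends are non-terminals of $J$. The graph $J^*$ arises from $J/e$ by operations allowed in Lemma 1(a). The profile of $J/e$ therefore lies between those of $J^*$ and $J$, making $e$ harmless. This is a contradiction.

Some profile value thus increases at every step of the chain. Up to renaming positive labels there are at most $(b+c+1)^{b+c}$ demands, so

$$t\le t(b):=1+c\,(b+c+1)^{b+c}.$$

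*Step 4. Induction on excess.* The chain cuts $J$ into $t+1$ parts, called layers. The first is $J_1$. The last is on $B_t\cup S_t$, with terminals $B_0\cup S_t$. The others have non-terminals $B_i\cap A_{i+1}$ and terminals $S_i\cup S_{i+1}$. Each layer is reduced and has at most $b+c$ terminals. By Step 2, none of its non-terminals lies in a minimum separator.

Let $v$ be essential in a separation $\sigma$ with the fixed trace, order at most $c$ and excess $q$. If $v$ is in no $S_i$, it is a non-terminal of a layer $W$. Follow the path through $v$ in both directions until it first reaches $Z_W$. The resulting subpath shows that $v$ is essential in the restriction of $\sigma$ to $W$.

Let $q'$ be the excess of this restriction. Replace the restriction by a separation $\rho$ of $W$ of least order with the same trace on $Z_W$. This lowers the order of $\sigma$ by $q'$ and keeps its trace. The separator of $\rho$ must contain an interior vertex of the subpath, which is a non-terminal of $W$. The new separation of $J$ is therefore not minimum, and so $q'<q$.

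Let $N(b,q)$ be the supremum, over reduced graphs with at most $b$ terminals, of the number of vertices essential in a separation of order at most $c$ and excess at most $q$. Summing over traces gives

$$N(b,q)\le 3^b\,(t(b)+1)\,\big(c+N(b+c,q-1)\big),\qquad N(b,-1)=0.$$

By Step 1 we may take $g=4c+N(4c,c)$. The recursion has $c+1$ levels, with $b=O(c^2)$ throughout, which gives the stated bound. ∎

**Lemma 3.** There is an integer $f=2^{O(c^4\log c)}$ with the following property. If $H$ has terminals $Z\neq\emptyset$ and no harmless edge, then it has a vertex cover $U'\supseteq Z$ with $|U'|\le f|Z|$ such that $H[U']$ has the same profile as $H$.

*Proof.* Put $F=c(3c+1)\binom{g+c}{c}$. We first show by induction that a reduced graph with $b>3c$ terminals has at most $F(b-3c)$ non-terminals.

Suppose a separation $(A,S,B)$ of order at most $c$ has more than $3c$ terminals in each of $A$ and $B$. Take the parts on $A\cup S$ and $B\cup S$, making all of $S$ terminal. Their terminal counts lie strictly between $3c$ and $b$ and sum to at most $b+2c$. The number of non-terminals is then at most $F(b-4c)+c\le F(b-3c)$.

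Suppose there is no such separation. By Step 1 above, each non-terminal $v$ is essential in a separation of order at most $c$. One side has at most $3c$ terminals, and hence at most $g$ vertices by Lemma 2. So $v$ is a neighbor of a connected set that contains a terminal, has at most $g$ vertices, and has at most $c$ outside neighbors.

A given terminal lies in at most $\binom{g+c}{c}$ such sets. To see this, grow the set from the terminal, repeatedly declaring the first undecided neighbor to be inside or outside. The decisions determine the set, no complete sequence of decisions is a prefix of another, and each sequence can be padded to exactly $g$ inside and $c$ outside decisions. There are thus at most $bc\binom{g+c}{c}\le F(b-3c)$ non-terminals, which completes the induction.

With $f=F+g+1$, every reduced graph with $b\ge1$ terminals now has at most $fb$ vertices.

Choose a minimal $U'\supseteq Z$ for which $H[U']$ has the profile of $H$. By Lemma 1(a), an edge harmless in $H[U']$ would be harmless in $H$. So would an edge with both ends outside $U'$. Hence $H[U']$ is reduced and $U'$ is a vertex cover. ∎

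*Coarsening the Network*

A *coarsening* $H$ of $G$ is obtained by contracting disjoint connected sets. The *weight* of a vertex of $H$ is the number of original vertices in it. A split of $H$ also labels the vertices of $G$, although its order is counted in $H$.

For two labellings let $d(x,y)$ be the number of vertices $v$ of $G$ with $x(v)\ne0$ and $y(v)\ne x(v)$. Directly from the definition, $d(x,z)\le d(x,y)+d(y,z)$.

The weight of a network will be monitored through a few terminals, an idea related to the detection sets of Kleinberg (2000). The following published result supplies them.

**Balanced crown decomposition (Casel et al 2021).** Let a connected graph have positive integer vertex weights of total $n$, and let $\lambda\le n$ be a positive integer. In polynomial time its vertices can be partitioned into single vertices called *heads* and connected sets called *body cells* and *crown cells*, such that:

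- every cell weighs at most $3\lambda$;
- every outside neighbor of a crown cell is a head;
- the heads and body cells together number at most $n/\lambda$.

Put $h=2(r+4)f$. Say that a coarsening $H$ has *scale* $w$ if

(i) every vertex weighs at most $hw$;

(ii) $H$ has a vertex cover of size at most $n/w$;

(iii) for every split $x$ of $H$ of order at most $r$, there is a split $y$ of $G$ of order at most $r$ with $d(x,y)\le 10rh^2w$.

The network $G$ itself has scale 1.

**Lemma 4.** If $G$ has a coarsening of integer scale $w$ and $hw\le n$, then it has one of scale $2w$.

*Proof.* Let $H$ be the coarsening and $U$ its cover. Take a balanced crown decomposition of $H$ with $\lambda=hw$.

*Step 1. Frames and anchors.* Give each cell $Q$ a connected subset, its *frame*, as follows. If $Q$ misses $U$, it is a single vertex and is its own frame. Otherwise take a spanning tree of $Q$ and remove its leaves outside $U$. The remaining vertices outside $U$ are pairwise non-adjacent and have tree degree at least two, so they number at most $|Q\cap U|-1$. The remaining tree is the frame.

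A body cell has one *anchor*, chosen in its frame. A crown cell has as anchors $r+1$ of its adjacent heads, or all of them if there are fewer. For each anchor of a crown cell, add to the frame one of that anchor's neighbors in the cell.

Frames remain connected. Every vertex and every anchor of a cell lies in its frame or is adjacent to it. *Mark* the frame vertices of the cells that meet $U$. Such a frame has at most $2|Q\cap U|+r$ vertices, so at most $(r+2)n/w$ vertices are marked.

*Step 2. Contraction.* Define the *load* of a vertex as its weight, plus $w$ if it is marked. Loads add under contraction, and their total is at most $(r+3)n$.

Let $Z_0$ consist of the heads and the anchors of body cells, so that $1\le|Z_0|\le n/\lambda$. Take as terminals $Z_0$ and all vertices of load at least $\lambda$. Repeatedly contract a harmless edge, making the new vertex a terminal if its load reaches $\lambda$. Stop at a graph $H'$ with no harmless edge.

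There are at most $(r+4)n/\lambda$ terminals at the end. Lemma 3 gives a cover of size at most $f(r+4)n/\lambda=n/(2w)$, which proves (ii). Each merged vertex has load below $2\lambda$, which proves (i). It also shows that every vertex of $H'$ contains at most $2h$ marked vertices.

*Step 3. The error.* Let $x$ be a split of $H'$ of order at most $r$, viewed as a labelling of $H$. The profile on $Z_0$ has been preserved. So $H$ has a split $y$, with zero set $S$ of size at most $r$, such that $y(z)\in\{x(z),0\}$ for all $z\in Z_0$.

Call a cell *spoiled* if it meets $S$ or contains a marked vertex at which $x=0$. At most $r+2hr$ cells are spoiled. These cells and the heads in $S$ together weigh at most

$$(r+2hr)\,3\lambda+r\lambda\le 10rh^2w.$$

Consider any other vertex $v$ with $x(v)\ne0$. If it is a head, then $y(v)=x(v)$. Otherwise it lies in an unspoiled cell $Q$, on which $y$ is constant and positive. The frame of $Q$ contains no zero of $x$, since it is either marked or equal to $\{v\}$. Hence $x$ equals $x(v)$ throughout the frame. There are two cases.

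- Some anchor $z$ of $Q$ is outside $S$. Then $y(v)=y(z)=x(z)=x(v)$.
- All anchors of $Q$ are in $S$. Then $Q$ is a crown cell with at most $r$ anchors, so all its outside neighbors are in $S$. It is a whole component of $H-S$, and $y$ may be reset on $Q$ to the label that $x$ has on the frame.

After these resettings $y$ is still a split of $H$ of order at most $r$, and $d(x,y)\le10rh^2w$. Applying (iii) for $H$ to $y$ gives a total error of at most $10rh^2(2w)$, as required. ∎

*Assigning the Species*

*Proof of Theorem 1.* Put $C_r=26rh^2(f+2)$. Let $w$ be the least power of two with $w\ge(f+2)n/k$, so that $w<2(f+2)n/k$. If $hw>n$, then $C_rn/k>n$ and we may take $E$ to be all vertices. Otherwise Lemma 4 yields a coarsening $H$ of scale $w$. Choose a non-empty cover $U$ with $|U|\le n/w$.

With $U$ as the terminals, no edge joins two non-terminals. Lemma 3 therefore gives a set $U'\supseteq U$ of at most $fn/w$ vertices such that $H[U']$ has the profile of $H$.

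Make each vertex of $U'$, viewed as a subset of $G$, a species. Pack the other vertices of $H$ greedily into species of weight between $hw$ and $2hw$, allowing the last to be lighter. The number of species is at most

$$\frac{fn}{w}+\frac{n}{hw}+1\le\frac{(f+2)n}{w}\le k.$$

Given an $r$-attack, let $x$ be 0 on the attacked vertices, and give each surviving component its own positive label. Each vertex of $H$ is a connected set within one species, so $x$ is a split of $H$. Its restriction to $H[U']$ has order at most $r$. Hence $H$ has a split $y$ of order at most $r$ with $y(u)\in\{x(u),0\}$ for all $u\in U$.

Consider $v\notin U$ with $x(v)$ and $y(v)$ both positive. All its neighbors lie in $U$. If some neighbor $u$ has $y(u)\ne0$, then $y(v)=y(u)=x(u)=x(v)$. If not, reset $y(v)$ to $x(v)$. Now only the zeros of $y$ contribute to $d(x,y)$, so $d(x,y)\le rhw$.

By (iii), $G$ has a split $z$ of order at most $r$ with $d(x,z)\le rhw+10rh^2w$. Let $S$ be its zero set. Let $E$ consist of the vertices where $x=0$ or $x\ne z$. Then $S\subseteq E$ and

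$$|E|\le 2rhw+rhw+10rh^2w\le 13rh^2w\le C_rn/k.$$

Two vertices outside $E$ that are connected in $G-S$ have the same label under $z$, and hence under $x$. They lie in the same surviving component.

For the running time, it is enough to test whether one deletion or contraction preserves a profile. Enumerate the sets of at most $r$ vertices in the smaller graph, and label the components left by each set distinctly. For each resulting demand, search the sets of at most $r$ vertices in the larger graph for the zero set of a split meeting it. This takes time $n^{O(r)}$, and the construction uses polynomially many such tests. ∎

*Prescribed Market Shares*

*Proof of Theorem 2.* Apply Theorem 1 with $2r$ in place of $r$ and with $K=\lfloor 1/p\rfloor\ge 1/(2p)$ in place of $k$. Call the resulting species *classes*. It suffices to form the prescribed species so that each meets at most two classes, since an $r$-attack then removes a subset of at most $2r$ classes. This is done by a variant of the alias method of Walker (1977).

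Fill the species in decreasing order of size. Let $s$ be the next size, $n'$ the number of unassigned vertices, and $M$ the number of classes not yet exhausted. We maintain $n'\ge(M-1)s$, which holds initially.

If every remaining class has more than $s$ unassigned vertices, fill the species from one class. Since $n'>Ms$, the inequality persists.

Otherwise use all that remains of the smallest class, and make up the difference from the largest other class. When $M\ge2$, these two hold at least $n'/(M-1)\ge s$ vertices. When $M=1$, the remaining class has exactly $s$. In either case $M$ falls by at least one and $n'$ falls by $s$, so the inequality persists. ∎

*Growing Networks*

The first rule below is the absorption step that Hajiaghayi et al (2026) use for connected partitions of acyclic digraphs. The second rule allows the number of species to exceed the connectivity.

*Proof of Theorem 3.* Let there be $k$ species. We may assume $k\ge m$, since an $m$-grown network is also $k$-grown for $k<m$, and losing all species leaves no survivors. For each vertex after the first $m$, fix $m$ earlier neighbors as its *parents*.

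Give the first $m$ vertices distinct species. While some species $i$ is below its quota, give it one more vertex as follows.

1. If some unassigned vertex has a parent of species $i$, take the latest such vertex.
2. Otherwise take the earliest unassigned vertex.

The assigned parents of any unassigned vertex always have distinct species. Under rule 1, an unassigned child of the chosen vertex is later than that vertex, and so had no parent of species $i$. Under rule 2, no unassigned vertex had such a parent.

A vertex chosen by rule 1 has a parent of its own species. A vertex chosen by rule 2 has all its parents assigned, in $m$ distinct species. After the loss of at most $m-1$ species, every survivor beyond the first $m$ vertices therefore has a surviving parent. Following surviving parents leads to the first $m$ vertices, which are mutually adjacent. ∎

The number $m-1$ cannot be raised in general. If all species are single vertices, $n\ge m+2$, and the last vertex has degree $m$, then an attack on its neighbors cuts it off from the other survivors.

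## CONCLUSIONS

The thresholds of 43% and 17% describe two particular ways of seeding a species. When the defender chooses the placement, the worst case damage from $r$ exploits can be brought within $C_r n/k$ vertices of the worst case damage from $r$ machine failures, in every connected network. In a network grown with at least two links per vertex, a species of any market share can be lost without disconnecting the survivors.

For competition policy, the results separate two sources of harm. Market concentration fixes the direct loss, since a predator can always take the largest species. The further harm to users of other products depends on topology and placement. In a $(2r+1)$-connected network, a good placement keeps the total loss within a constant multiple of the largest share. In the ring example, any fixed number of equal competitors placed at random still permits collapse.

These findings have limits. The constant $C_r$ is very large, so Theorems 1 and 2 establish an order of growth and do not give a practical vendor count. The model assumes that each exploit affects one species and that any species can be installed at any vertex. It remains open whether $C_r$ can be made polynomial in $r$, and how far the benchmark of $2r$ vertices for prescribed shares can be lowered.

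## WORKS CITED

Albert R, Jeong H, Barabási AL, 2000, "Error and attack tolerance of complex networks" *Nature* 406: 378-382

Barabási AL, Albert R, 1999, "Emergence of scaling in random networks" *Science* 286: 509-512

Bollobás B, Riordan O, 2004, "Robustness and vulnerability of scale-free random graphs" *Internet Mathematics* 1: 1-35

Caballero J, Kampouris T, Song D, Wang J, 2008, "Would diversity really increase the robustness of the routing infrastructure against software defects?" *Network and Distributed System Security Symposium*

Casel K, Friedrich T, Issac D, Niklanovits A, Zeif Z, 2021, "Balanced crown decomposition for connectivity constraints" *European Symposium on Algorithms*, arXiv:2011.04528

Censor-Hillel K, Ghaffari M, Kuhn F, 2014, "A new perspective on vertex connectivity" *Symposium on Discrete Algorithms*

Censor-Hillel K, Ghaffari M, Giakkoupis G, Haeupler B, Kuhn F, 2017, "Tight bounds on vertex connectivity under sampling" *ACM Transactions on Algorithms* 13(2)

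Chalermsook P, Das S, Kook Y, Laekhanukit B, Liu YP, Peng R, Sellke M, Vaz D, 2021, "Vertex sparsification for edge connectivity" *Symposium on Discrete Algorithms*, arXiv:2007.07862

Fomin FV, Villanger Y, 2012, "Treewidth computation and extremal combinatorics" *Combinatorica* 32: 289-308

Gorman SP, Kulkarni RG, Schintler LA, Stough RR, 2004, "A predator prey approach to diversity based defenses in heterogeneous networks" arXiv:cond-mat/0401017

Győri E, 1978, "On division of graphs to connected subgraphs" in *Combinatorics (Keszthely, 1976)*, North-Holland

Hajiaghayi MT, JafariRaviz M, Kaviani A, Mohammadkhani S, 2026, "Breaking the exponential barrier: The first polynomial-time algorithm for the Győri-Lovász theorem" arXiv:2608.30945

Kleinberg J, 2000, "Detecting a network failure" *Symposium on Foundations of Computer Science*

Krause SM, Danziger MM, Zlatić V, 2016, "Hidden connectivity in networks with vulnerable classes of nodes" *Physical Review X* 6: 041022

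Lagergren J, 1998, "Upper bounds on the size of obstructions and intertwines" *Journal of Combinatorial Theory B* 73: 7-40

Lempel A, Even S, Cederbaum I, 1967, "An algorithm for planarity testing of graphs" in *Theory of Graphs (Rome, 1966)*, Gordon and Breach

Lovász L, 1977, "A homology theory for spanning trees of a graph" *Acta Mathematica Academiae Scientiarum Hungaricae* 30: 241-251

Marx D, O'Sullivan B, Razgon I, 2013, "Finding small separators in linear time via treewidth reduction" *ACM Transactions on Algorithms* 9(4)

Newell A, Obenshain D, Tantillo T, Nita-Rotaru C, Amir Y, 2013, "Increasing network resiliency by optimally assigning diverse variants to routing nodes" *Conference on Dependable Systems and Networks*

O'Donnell AJ, Sethu H, 2004, "On achieving software diversity for improved network security using distributed coloring algorithms" *Conference on Computer and Communications Security*

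Pintér J, Varga K, 2025, "Color-avoiding connected colorings and orientations" arXiv:2509.05143

Saranurak T, Yingchareonthawornchai S, 2022, "Deterministic small vertex connectivity in almost linear time" *Symposium on Foundations of Computer Science*, arXiv:2210.13739

Walker AJ, 1977, "An efficient method for generating discrete random variables with general distributions" *ACM Transactions on Mathematical Software* 3: 253-256
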